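\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}

\begin{document}
\title{Seeded Graphs Halve the Herald Cost of Exact NOON States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian light yields exact NOON states after photon counting in herald modes and selection of \(N\) output photons. Without displacement, the minimum number of herald photons is known to be \(N-2\). We determine the minimum over all Gaussian states, displaced or not, pure or mixed: it equals \(\lfloor N/2\rfloor-2\) for every \(N\geq4\). A family of coherently seeded graphs attains this value with at most three single-mode squeezers, and its four- and five-photon members need no herald. The family also has a path identity implementation that keeps unit fidelity at finite gain. The low-gain generation probability improves from \(\gamma^{2N-2}\) to \(\gamma^{\lfloor3N/2\rfloor-2}\). A second construction gives any two-mode \(N\)-photon state with \(\lceil N/2\rceil\) herald photons, within two of the minimum for almost every target.
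\end{abstract}
\maketitle

\textit{Introduction.---}
The two-mode NOON state
\begin{equation}
\ket{\mathrm{NOON}}_N=\frac{\ket{N,0}+e^{iN\varphi}\ket{0,N}}{\sqrt2}
\end{equation}
is a standard probe for Heisenberg-limited interferometry~\cite{Dowling2008}. An exact preparation must remove all \(N-1\) mixed occupations. Multiports and photon-number filters achieve this with Fock inputs~\cite{Pryde2003,Armezzani2026}. Two-mode squeezed sources achieve it by detecting \(N\) idler photons~\cite{Nielsen2007,Yoshikawa2018}.

Fewer resources suffice when the output photon number is selected in the final measurement. Hofmann and Ono mixed coherent light with squeezed vacuum~\cite{Hofmann2007}, and Afek \textit{et al.} demonstrated this method up to five photons~\cite{Afek2010}. It is exact for \(N\leq3\) and approximate beyond. Seeded down-conversion~\cite{Kolkiran2011} and conditional preparation with a displacement~\cite{Toppel2016} give further approximations. Coherent light gives exact states when combined with a cat state~\cite{Sivakumar2014} or with \(2\lfloor N/2\rfloor\) single-photon filters~\cite{ZhangChan2018}. The closest work is that of Mahmoudi, Ahmadi, and Nouroozi~\cite{Mahmoudi2026}. They generalized PyTheus graphs~\cite{PyTheus} to exact Gaussian schemes with \(N-2\) herald photons, and proved that no pure Gaussian state of zero displacement can use fewer.

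Here we remove the restriction on the state. We add to a pair-creation graph a seed weight \(d_i\) on each vertex, which creates one photon in mode \(i\):
\begin{equation}
G=\boldsymbol d^{T}\hat{\boldsymbol a}^\dagger
+\tfrac12\hat{\boldsymbol a}^{\dagger T}M\hat{\boldsymbol a}^\dagger,
\qquad M=M^T .
\label{eq:graph}
\end{equation}
Every pure Gaussian state is proportional to \(e^{G}\ket{\boldsymbol0}\) for such a \(G\). Conversely, the substitution \(\hat a_i^\dagger\to\sqrt\gamma\,\hat a_i^\dagger\) makes any graph normalizable for \(\gamma<1/\sigma_{\max}\), where \(\sigma_{\max}\) is the largest singular value of \(M\). It only rescales each component of fixed photon number. As in Ref.~\cite{Mahmoudi2026}, all modes except two outputs are measured by photon counters. An event is accepted if the counters show a fixed pattern with \(h\) photons in total and the outputs contain \(N\) photons.

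Our main result is the smallest \(h\) for which the accepted event has nonzero probability and gives an exact NOON state:
\begin{equation}
h_{\min}(N)=\lfloor N/2\rfloor-2,\qquad N\geq4 .
\label{eq:main}
\end{equation}
We first construct graphs that reach this value, and then show that no Gaussian state does better.

We treat creation operators as commuting variables. The outputs are \(x=\hat a_1^\dagger\) and \(y=\hat a_2^\dagger\), the heralds are \(z_j\), and \([f]_N\) is the part of \(f\) of total degree \(N\). A phase shift on \(y\) sets \(\varphi=0\). In the modes \(u=(x+y)/\sqrt2\) and \(v=(x-y)/\sqrt2\) of a balanced beam splitter, the target is
\begin{equation}
x^N+y^N=2^{1-N/2}\sum_{j}\binom N{2j}u^{N-2j}v^{2j}.
\label{eq:target}
\end{equation}

\textit{Herald-free graph solutions.---}
The smallest graphs have a seed on \(u\) and self-loops on \(u\) and \(v\), so that \(G=u+\omega_uu^2+\omega_vv^2\). The weights
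\begin{equation}
\begin{aligned}
N=4:&\quad \omega_u=(\sqrt3-2)/4,& \omega_v&=\sqrt3/12,\\
N=5:&\quad \omega_u=(\sqrt2-2)/12,& \omega_v&=\sqrt2/12
\end{aligned}
\label{eq:small-weights}
\end{equation}
give, respectively,
\begin{equation}
[e^G]_4=\frac{x^4+y^4}{48},\qquad
[e^G]_5=\frac{x^5+y^5}{180\sqrt2}.
\label{eq:small-states}
\end{equation}
The circuit is a beam splitter fed by a squeezed vacuum and a displaced squeezed state. It differs from the Hofmann--Ono circuit only in the squeezing of the coherent input, which supplies the missing free parameter.

\textit{General-\(N\) graph solution.---}
For larger \(N\) we attach \(h\) seeded heralds to mode \(u\):
\begin{equation}
G_N=u+\omega_uu^2+\omega_vv^2+\sum_{j=1}^{h}(\delta_j+w_ju)z_j .
\label{eq:family}
\end{equation}
A photon in herald \(j\) comes either from its seed or from its edge to \(u\). One photon per herald therefore multiplies the output by \(R(u)=\prod_j(\delta_j+w_ju)\). This is an arbitrary polynomial of degree \(h\), as in the displaced photon additions of Dakna \textit{et al.}~\cite{Dakna1999}.

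Let \(m=\lfloor N/2\rfloor\) and \(\epsilon=N-2m\). The squeezed vacuum in \(v\) removes every odd occupation of that mode, so Eq.~\eqref{eq:target} prescribes only \(m+1\) amplitudes. The polynomial \(R\) and the two self-loops provide \(h+3\) parameters, which suggests \(h=m-2\). The seeds are essential here. Without them a heralded polynomial has definite parity, and half of its coefficients vanish.

The matching equations can be reduced to two. Define coefficients \(c_n(\omega_u,\omega_v)\) by
\begin{equation}
\sum_{n\geq0}c_nt^n=e^{-t}\,
\frac{[1+4(\omega_u+\omega_v)t]^{m-1/2}}{(1+4\omega_ut)^{m+\epsilon}} .
\label{eq:generating}
\end{equation}
Choose the self-loop weights to satisfy
\begin{equation}
c_{m-1}=c_m=0 .
\label{eq:two-conditions}
\end{equation}
Then take the herald weights from the linear factors of
\begin{equation}
R(u)=e^{-u}\sum_{s\geq0}\frac{u^s}{s!}
\sum_{n=0}^{m-2}n!\,c_n\binom{(s-\epsilon)/2}{n},
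\label{eq:R}
\end{equation}
which is a polynomial of degree \(m-2\). The selected output is
\begin{equation}
[R\,e^{u+\omega_uu^2+\omega_vv^2}]_N
=2^{N/2-1}\kappa\,(x^N+y^N),
\label{eq:selected}
\end{equation}
with \(\kappa=\omega_v^m(2m)!/(m!\,N!)\). Section~\ref{sec:family} proves this identity. It also proves that Eq.~\eqref{eq:two-conditions} has a solution with \(\omega_v\neq0\) for every \(N\geq4\).

The pair terms of Eq.~\eqref{eq:family} involve only \(u\), \(v\), and the collective herald mode \(\sum_jw_jz_j\). Takagi decomposition thus needs at most three squeezers for any \(N\), together with coherent seeds and a passive interferometer (Sec.~\ref{sec:takagi}). Alternatively, \(h\) crystals can share the path of mode \(u\), as in entanglement by path identity~\cite{Krenn2017}. The seeds can compensate all finite-gain effects in this chain, so its fidelity is one at any crystal gain (Sec.~\ref{sec:path}).

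The saving is not limited to NOON states. Adding herald--herald edges and one edge to \(v\) yields any two-mode \(N\)-photon state with \(h=\lceil N/2\rceil\) and at most five squeezers. Almost every target requires \(h\geq\lceil N/2\rceil-2\) (Sec.~\ref{sec:arbitrary}).

The converse part of Eq.~\eqref{eq:main} needs a new argument. The bound of Ref.~\cite{Mahmoudi2026} rests on a repeated quadratic factor of the selected polynomial, and a seed removes that factor. We use instead that \(\hat a_1\hat a_2\) annihilates the NOON state. For \(N\geq2h+6\), this vanishing forces a first-order differential relation between polynomials that has no admissible solution (Sec.~\ref{sec:bound}). The bound covers mixed states, any number of herald modes, and multiphoton herald patterns. In particular, Gaussian light without herald photons gives an exact NOON state only for \(N\leq5\).

\textit{Generation probability and fidelity.---}
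The accepted state of the ideal Takagi circuit is independent of \(\gamma\), so its fidelity is one. With \(P_0\) the vacuum probability, the acceptance probability is
\begin{equation}
P_N=2^{N-1}N!\,|\kappa|^2P_0\,\gamma^{\lfloor3N/2\rfloor-2}.
\label{eq:probability}
\end{equation}
The unseeded families scale as \(\gamma^{2N-2}\)~\cite{Mahmoudi2026}. In both cases the mean photon number is proportional to \(\gamma\) at low gain. For each fixed \(N\), the ratio of the two probabilities therefore grows as \(\gamma^{-\lceil N/2\rceil}\) when \(\gamma\to0\). By Eq.~\eqref{eq:main}, no fixed graph has a smaller exponent.

Table~\ref{tab:probabilities} evaluates the closed formulas at the maximum input squeezing \(r_{\max}=0.5\) used in Ref.~\cite{Mahmoudi2026}. The seeded graphs are more probable by factors of about \(100\) for \(N=4\), more than \(1600\) for \(N=5\), and about \(900\) for \(N=6\). At this squeezing they already exceed the probabilities that those unseeded graphs reach at any gain (Sec.~\ref{sec:probabilities}).

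\begin{table}[t]
\caption{Herald photons and exact-NOON probabilities of the seeded graphs and of the analytic representatives of Ref.~\cite{Mahmoudi2026}.}
\label{tab:probabilities}
\begin{tabular}{cccccc}
\toprule
&\multicolumn{2}{c}{Seeded}&\multicolumn{3}{c}{Unseeded}\\
\(N\)&\(h\)&\(r_{\max}=0.5\)&\(h\)&\(r_{\max}=0.5\)&any gain\\
\midrule
4&0&\(3.2\times10^{-2}\)&2&\(3.2\times10^{-4}\)&\(<1.1\times10^{-2}\)\\
5&0&\(1.8\times10^{-2}\)&3&\(<1.1\times10^{-5}\)&\(<1.1\times10^{-3}\)\\
6&1&\(3.7\times10^{-3}\)&4&\(4.1\times10^{-6}\)&\(<2.5\times10^{-3}\)\\
\bottomrule
\end{tabular}
\end{table}

\textit{Discussion and outlook.---}
Equation~\eqref{eq:main} fixes the herald cost of exact output-selected NOON states for all Gaussian sources. Seeds that are phase locked to the pump remove \(\lceil N/2\rceil\) herald photons, and nothing within Gaussian optics removes more. This saving is specific to two outputs: NOON states in three or more modes need at least \(N-2\) herald photons even with seeds (Sec.~\ref{sec:bound}).

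Like the schemes of Ref.~\cite{Mahmoudi2026}, ours require output-number selection, and so they address a different task from the fully heralded circuits of Refs.~\cite{Armezzani2026,Aralov2025}. We have not optimized the probability over the solutions of Eq.~\eqref{eq:two-conditions}, and we claim no probability advantage at large \(N\) with optimized gain. That optimization and the effect of loss remain open.

\clearpage
\onecolumngrid
\begin{center}{\large\bfseries SUPPLEMENTAL MATERIAL}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\setcounter{secnumdepth}{3}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Seeded NOON family}
\label{sec:family}

\textit{Four- and five-photon cases.---}
For \(G=u+\omega_uu^2+\omega_vv^2\), direct expansion gives
\begin{align*}
[e^G]_4&=\Bigl(\frac1{24}+\frac{\omega_u}2+\frac{\omega_u^2}2\Bigr)u^4
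+\Bigl(\frac12+\omega_u\Bigr)\omega_vu^2v^2+\frac{\omega_v^2}2v^4,\\
[e^G]_5&=\Bigl(\frac1{120}+\frac{\omega_u}6+\frac{\omega_u^2}2\Bigr)u^5
+\Bigl(\frac16+\omega_u\Bigr)\omega_vu^3v^2+\frac{\omega_v^2}2uv^4 .
\end{align*}
The weights in Eq.~\eqref{eq:small-weights} turn these into \((u^4+6u^2v^2+v^4)/96\) and \((u^5+10u^3v^2+5uv^4)/720\). Equation~\eqref{eq:target} then gives Eq.~\eqref{eq:small-states}.

\textit{General case.---}
Let \(N=2m+\epsilon\) with \(m\geq2\) and \(\epsilon\in\{0,1\}\). Set
\[
\xi=4\omega_u,\qquad \zeta=4(\omega_u+\omega_v),\qquad
\nu=m+\epsilon,\qquad \rho=m-\tfrac12,\qquad \beta=\nu-\rho=\epsilon+\tfrac12 .
\]
Equation~\eqref{eq:generating} reads \(\sum_nc_nt^n=e^{-t}\Psi(t)\), where \(\Psi(t)=(1+\xi t)^{-\nu}(1+\zeta t)^{\rho}\). We write \((\beta)_k\) for the rising factorial and use
\begin{equation}
(2k+\epsilon)!=4^kk!\,(\beta)_k,\qquad (2k)!=4^kk!\,(\tfrac12)_k .
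\label{eq:duplication}
\end{equation}
For \(R(u)=\sum_lr_lu^l\) one has
\begin{equation}
R(u)e^u=\sum_{s\geq0}p(s)\frac{u^s}{s!},\qquad p(s)=\sum_lr_l\,s(s-1)\cdots(s-l+1).
\label{eq:Rp}
\end{equation}
The map \(R\mapsto p\) is a linear bijection of polynomials that preserves the degree. For arbitrary self-loop weights, let \(R\) correspond to
\begin{equation}
p(s)=\sum_{n=0}^{m}n!\,c_n\binom{(s-\epsilon)/2}{n}.
\label{eq:p}
\end{equation}
We show that this \(R\) satisfies Eq.~\eqref{eq:selected}.

For \(0\leq k\leq m\), Eq.~\eqref{eq:p} gives \(p(2k+\epsilon)/k!=\sum_{n\leq k}c_n/(k-n)!\), which is the coefficient of \(t^k\) in \(\Psi\). Since \(1+\zeta t=(1+\xi t)+4\omega_vt\),
\[
\Psi(t)=\sum_{i\geq0}\binom\rho i(4\omega_vt)^i(1+\xi t)^{-\beta-i},
\qquad\text{so}\qquad
\frac{p(2k+\epsilon)}{k!}=\sum_{i=0}^k\binom\rho i(4\omega_v)^i(-\xi)^{k-i}\frac{(\beta+i)_{k-i}}{(k-i)!}.
\]
Dividing by \(4^k(\beta)_k\) and using Eq.~\eqref{eq:duplication} yields
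\[
\frac{p(2k+\epsilon)}{(2k+\epsilon)!}
=\sum_{i=0}^k\binom\rho i\frac{\omega_v^i}{(\beta)_i}\,\frac{(-\omega_u)^{k-i}}{(k-i)!}.
\]
The left side is the coefficient of \(u^{2k+\epsilon}\) in \(Re^u\). The right side is a convolution with the coefficients of \(e^{-\omega_uu^2}\). Multiplication by \(e^{\omega_uu^2}\) undoes it, so the coefficient of \(u^{2k+\epsilon}\) in \(Re^{u+\omega_uu^2}\) is \(\binom\rho k\omega_v^k/(\beta)_k\) for \(k\leq m\).

Only even powers of \(v\) occur in \(e^{\omega_vv^2}\). The selected output therefore consists of the monomials \(u^{2k+\epsilon}v^{2(m-k)}\), with coefficients
\[
\binom\rho k\frac{\omega_v^k}{(\beta)_k}\,\frac{\omega_v^{m-k}}{(m-k)!}
=\frac{\omega_v^m\,(\frac12)_m}{k!\,(\beta)_k\,(m-k)!\,(\frac12)_{m-k}}
=\frac{\omega_v^m(2m)!}{m!\,(2k+\epsilon)!\,(2m-2k)!}
=\kappa\binom N{2m-2k}.
\]
Here we used \(k!\binom\rho k=(\frac12)_m/(\frac12)_{m-k}\). Comparison with Eq.~\eqref{eq:target} proves Eq.~\eqref{eq:selected}. When Eq.~\eqref{eq:two-conditions} holds, Eq.~\eqref{eq:p} has degree at most \(m-2\), and \(R\) is given by Eq.~\eqref{eq:R}.

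\textit{Solvability of the two conditions.---}
Each \(c_n\) is a polynomial in \((\xi,\zeta)\) of degree \(n\). Its homogeneous part of top degree is the coefficient \(\tilde c_n\) of \(t^n\) in \(\Psi\). The equation \((1+\xi t)(1+\zeta t)\Psi'=(\rho\zeta-\nu\xi-\beta\xi\zeta t)\Psi\) gives
\[
(n+1)\tilde c_{n+1}=[(\rho-n)\zeta-(\nu+n)\xi]\,\tilde c_n-(n-1+\beta)\,\xi\zeta\,\tilde c_{n-1},\qquad n\geq1 .
\]
The factor \(n-1+\beta\) is positive. If \(\xi\zeta\neq0\), then \(\tilde c_m=\tilde c_{m-1}=0\) would propagate downward to \(\tilde c_0=0\), whereas \(\tilde c_0=1\). If exactly one of \(\xi,\zeta\) vanishes, then \(\tilde c_m\) equals \(\binom\rho m\zeta^m\) or \(\binom{-\nu}m\xi^m\), and is nonzero. Hence the projective closures of the curves \(c_{m-1}=0\) and \(c_m=0\) have no common point at infinity.

By B\'ezout's theorem, two curves of positive degree in the complex projective plane always meet~\cite{Fulton}. Our curves have degrees \(m-1\geq1\) and \(m\), so Eq.~\eqref{eq:two-conditions} has a solution \((\xi,\zeta)\in\mathbb C^2\).

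No solution has \(\omega_v=0\). In that case \(\zeta=\xi\), the generating function is \(e^{-t}(1+\xi t)^{-\beta}\), and
\[
(n+1)c_{n+1}=-[1+(\beta+n)\xi]\,c_n-\xi\,c_{n-1}.
\]
For \(\xi\neq0\), two consecutive zeros again imply \(c_0=0\). For \(\xi=0\), we have \(c_m=(-1)^m/m!\neq0\). Thus \(\kappa\neq0\) at every solution.

Finally, factor \(R\) as \(\prod_{j=1}^{m-2}(\delta_j+w_ju)\); for \(m=2\), \(R=1\). The coefficient of \(z_1\cdots z_{m-2}\) in \(e^{G_N}\) is \(R\,e^{u+\omega_uu^2+\omega_vv^2}\), which proves \(h_{\min}\leq m-2\). All \(w_j\) are nonzero, since a polynomial of lower degree would violate the bound in Sec.~\ref{sec:bound}. Each pair \((\delta_j,w_j)\) may be multiplied by a nonzero constant without changing the selected state.

\textit{Six-photon example.---}
For \(N=6\), the logarithm of Eq.~\eqref{eq:generating} is \(\sum_ks_kt^k/k\), with
\[
s_1=-1-3\xi+\tfrac52\zeta,\qquad s_2=3\xi^2-\tfrac52\zeta^2,\qquad s_3=-3\xi^3+\tfrac52\zeta^3 .
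\]
The conditions \(c_2=c_3=0\) become \(s_2=-s_1^2\) and \(s_3=s_1^3\). Eliminating \(s_1\) shows that \(\chi=\zeta/\xi\) obeys
\[
25\chi^6-150\chi^4+40\chi^3+180\chi^2-96=0 .
\]
The relation \(s_1=-s_3/s_2\) is then linear in \(\xi\). The root \(\chi\simeq-2.345231\) gives
\[
\omega_u\simeq-0.044768,\qquad \omega_v\simeq0.149760,\qquad R=1+\tfrac12s_1u\simeq1+0.29357\,u .
\]

\section{Takagi implementation}
\label{sec:takagi}

Write \(M=U\Sigma U^T\), with \(U\) unitary and \(\Sigma=\operatorname{diag}(\sigma_j)\geq0\). In the modes \(\hat b_j^\dagger=\sum_iU_{ij}\hat a_i^\dagger\), the rescaled graph state is the product
\begin{equation}
\ket{\Psi_{\rm out}}=\sqrt{P_0}\prod_j\exp\Bigl(\sqrt\gamma\,d_j'\hat b_j^\dagger+\tfrac12\gamma\sigma_j\hat b_j^{\dagger2}\Bigr)\ket{\boldsymbol0},
\qquad \boldsymbol d'=U^\dagger\boldsymbol d .
\label{eq:takagi}
\end{equation}
Each factor is a displaced squeezed state with \(\tanh r_j=\gamma\sigma_j\). Sending these states through the passive interferometer \(U\) prepares \(\ket{\Psi_{\rm out}}\) exactly.

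For Eq.~\eqref{eq:family}, let \(W^2=\sum_j|w_j|^2\) and \(Z=\sum_jw_jz_j/W\). The pair terms are \(\omega_uu^2+WuZ+\omega_vv^2\), so the only singular values that can be nonzero are
\[
2|\omega_v|,\qquad \sqrt{|\omega_u|^2+W^2}\pm|\omega_u| .
\]
At most three inputs are squeezed, and two suffice when \(h=0\). The seeds in the remaining inputs combine into one coherent beam.

\section{Path identity}
\label{sec:path}

We use repeated photon addition in down-conversion crystals, an idea from Ref.~\cite{Clausen2001}. Mode \(u\) passes through \(h\) crystals of arbitrary gain \(r>0\), each with its own vacuum idler \(z_j\). Put \(\tau=\tanh r\) and \(\eta=1/\cosh r\). One crystal maps the state \(\psi(u)\) exactly to \(\eta\,e^{\tau uz_j}\psi(\eta u)\).

The idler is then displaced by \(\lambda_j\), and one photon is detected in it. Since
\(\bra1\hat D(\lambda)=e^{-|\lambda|^2/2}\bra0e^{-\lambda^*\hat a}(\hat a+\lambda)\), the conditional map is
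\[
\psi(u)\longmapsto\eta\,e^{-|\lambda_j|^2/2}(\lambda_j+\tau u)\,e^{-\lambda_j^*\tau u}\,\psi(\eta u).
\]
Starting from \(\psi=e^{\alpha_0u+\omega_0u^2}\), the chain produces a state proportional to
\[
\prod_{j=1}^h(\lambda_j+\tau\eta^{h-j}u)\,
\exp\Bigl[\Bigl(\eta^h\alpha_0-\tau\sum_j\lambda_j^*\eta^{h-j}\Bigr)u+\eta^{2h}\omega_0u^2\Bigr].
\]
Choose \(\gamma>0\) with \(2\gamma|\omega_u|<\eta^{2h}\) and \(2\gamma|\omega_v|<1\), and set
\[
\lambda_j=\frac{\tau\eta^{h-j}\delta_j}{\sqrt\gamma\,w_j},\qquad
\omega_0=\frac{\gamma\omega_u}{\eta^{2h}},\qquad
\alpha_0=\frac{\sqrt\gamma+\tau\sum_j\lambda_j^*\eta^{h-j}}{\eta^h}.
\]
The input is normalizable, and the output is proportional to \(R(\sqrt\gamma u)\,e^{\sqrt\gamma u+\gamma\omega_uu^2}\). Mixing it with the squeezed vacuum \(e^{\gamma\omega_vv^2}\) on a balanced beam splitter gives Eq.~\eqref{eq:selected} up to a constant. No expansion in \(r\) has been made.

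\section{Arbitrary two-mode states}
\label{sec:arbitrary}

\textit{Matching the amplitudes.---}
Let the target be a nonzero form \(F=\sum_{j=0}^Nf_ju^{N-j}v^j\), and put \(h=\lceil N/2\rceil\). We choose the orthonormal modes \(u,v\) so that \(f_1\neq0\). This is possible because two-mode interferometers act irreducibly on the \(N\)-photon space.

We seek polynomials \(A,B\) with \([(A(u)+vB(u))e^{u+\omega v^2}]_N=F\). In terms of the polynomials \(p_A,p_B\) of Eq.~\eqref{eq:Rp}, this requires
\[
p_A(N-2j)=f_{2j}\,(N-2j)!\,j!\,\omega^{-j},\qquad
p_B(N-1-2j)=f_{2j+1}\,(N-1-2j)!\,j!\,\omega^{-j}.
\]
There are at most \(h+1\) conditions on \(p_A\) and exactly \(h\) on \(p_B\). For any \(\omega\neq0\), Lagrange interpolation solves them with \(\deg A\leq h\) and \(\deg B\leq h-1\).

\textit{Simple roots.---}
For large \(\omega\), the polynomial \(B\) has degree exactly \(h-1\) and simple roots. This is clear for \(h=1\). For \(h\geq2\), let \(\epsilon'\in\{0,1\}\) be the parity of \(N-1\), so that \(N-1=\epsilon'+2(h-1)\). As \(\omega\to\infty\), \(p_B\) tends to a nonzero multiple of
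\[
q(s)=\prod_{i=0}^{h-2}(s-\epsilon'-2i).
\]
It suffices to show that \(Y(u)=\sum_sY_su^s\), with \(Y_s=q(s)/s!\), has only simple zeros. We follow the standard argument for Bessel polynomials~\cite{Grosswald}.

The identity \((s-N+1)q(s)=(s-\epsilon')q(s-2)\) implies
\((s-1+\epsilon')(s-N+1)Y_s=Y_{s-2}\) for \(s\geq2\). For \(s=0,1\) the left side vanishes, because \(Y_{\epsilon'}=0\). Thus
\[
(u\partial_u-1+\epsilon')(u\partial_u-N+1)Y=u^2Y .
\]
This second-order equation is regular at every \(u\neq0\), where a double zero would force \(Y\equiv0\). A zero at the origin is simple because \(Y_{1-\epsilon'}\neq0\). Full degree and simple roots persist at sufficiently large finite \(\omega\).

\textit{The graph.---}
Write \(B=B_0\Pi\) with \(\Pi=\prod_{j=1}^{h-1}(u+\delta_j)\). Partial fractions give
\(A/\Pi=\delta_0+w_0u+\sum_{j\geq1}w_j/(u+\delta_j)\). Take
\[
G=u+\omega v^2+(\delta_0+w_0u+B_0v)z_0+\sum_{j=1}^{h-1}(u+\delta_j+w_jz_0)z_j .
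\]
The photon in \(z_0\) comes either from the first bracket or from one edge \(z_0z_j\). The coefficient of \(z_0\cdots z_{h-1}\) in \(e^G\) is therefore \(e^{u+\omega v^2}\) times
\[
(\delta_0+w_0u+B_0v)\Pi+\sum_{j\geq1}\frac{w_j\Pi}{u+\delta_j}=A+vB,
\]
as required. The pair terms depend only on \(u\), \(v\), \(z_0\), \(\sum_{j\geq1}z_j\), and \(\sum_{j\geq1}w_jz_j\). Hence \(M\) has rank at most five. The lower bound for generic targets is derived at the end of Sec.~\ref{sec:bound}.

\section{Generation probabilities}
\label{sec:probabilities}

The single-mode normalization integral applied to Eq.~\eqref{eq:takagi} gives
\[
P_0=\prod_j\sqrt{1-\gamma^2\sigma_j^2}\,
\exp\Bigl[-\gamma\,\frac{|d_j'|^2+\gamma\sigma_j\operatorname{Re}(d_j'^{\,2})}{1-\gamma^2\sigma_j^2}\Bigr].
\]
For real weights this equals \(\det(I-\gamma^2M^2)^{1/2}\exp[-\gamma\boldsymbol d^T(I-\gamma M)^{-1}\boldsymbol d]\). The accepted component contains \(N+h\) photons and so carries the amplitude factor \(\gamma^{(N+h)/2}\). The squared norm of \((x^N+y^N)\ket{0,0}\) is \(2\,N!\). Equation~\eqref{eq:selected} then gives Eq.~\eqref{eq:probability}.

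\textit{Seeded examples.---}
For \(N=4,5\),
\[
P_4=\frac{P_0\gamma^4}{48},\qquad P_5=\frac{P_0\gamma^5}{270},\qquad
P_0=\sqrt{(1-4\gamma^2\omega_u^2)(1-4\gamma^2\omega_v^2)}\;e^{-\gamma/(1-2\gamma\omega_u)} .
\]
For \(N=6\) we rescale the herald weights to \((\delta_1,w_1)\simeq(\tfrac12,0.14678)\), which gives \(P_6=160\,\omega_v^6P_0\gamma^7\). In all three cases \(\sigma_{\max}=2\omega_v\). The condition \(\gamma\sigma_{\max}=\tanh0.5\) gives
\[
(\gamma,P_0)\simeq(1.6008,\,0.2318),\qquad(1.9606,\,0.1679),\qquad(1.5429,\,0.0974)
\]
for \(N=4,5,6\). These values yield the seeded entries of Table~\ref{tab:probabilities}.

\textit{Unseeded examples.---}
Reference~\cite{Mahmoudi2026} gives \(P_N=C_NP_0\gamma^{2N-2}\), with \(C_4=12\), \(C_5=60\), and \(C_6=160\). Its four-photon graph has singular values \((\sqrt{17}\pm1)/2\), \(2\), and \(1\). Its six-photon graph has \((\sqrt{17}\pm1)/2\) and \(1\), each twice. For its sparse five-photon graph, restrict \(M\) to the symmetric output mode and the herald \(a_3\). The resulting matrix
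\[
\begin{pmatrix}(3+\sqrt5)/2&\sqrt2\\ \sqrt2&0\end{pmatrix}
\]
shows that \(\sigma_{\max}\geq1+\sqrt5\). Together with \(P_0\leq1\) for \(N=5\), these spectra give the unseeded entries at \(r_{\max}=0.5\). For the last column, use \(P_0\leq(1-\gamma^2\sigma_{\max}^2)^{1/2}\) and maximize over \(\gamma\):
\[
P_N\leq\frac{C_N}{\sigma_{\max}^{2N-2}\sqrt{2N-1}}\Bigl(\frac{2N-2}{2N-1}\Bigr)^{N-1}.
\]

\section{Herald-photon lower bound}
\label{sec:bound}

We begin with a pure state \(e^G\ket{\boldsymbol0}\). Let \(g=L+Q\) collect the terms of \(G\) that contain only output variables, with \(L\) linear and \(Q\) quadratic. Every other term contains a herald variable and at most one output variable. Projection onto a pattern of \(h\) herald photons therefore leaves \(R(x,y)e^{g}\) with \(\deg R\leq h\). This form is well known~\cite{Su2019,Chabaud2022}, and it is all that we use. Suppose, for a contradiction, that
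\begin{equation}
[Re^g]_N=x^N+y^N,\qquad \deg R\leq h,\qquad N\geq2h+6 .
\label{eq:assumption}
\end{equation}
The homogeneous parts \(E_j=[e^g]_j\) satisfy
\begin{equation}
E_j=\sum_{i}\frac{L^{j-2i}Q^i}{(j-2i)!\,i!},\qquad
jE_j=LE_{j-1}+2QE_{j-2},
\label{eq:E}
\end{equation}
with \(E_0=1\) and \(E_{-1}=0\). If \(R_k=[R]_k\), then \([Re^g]_N=\sum_{k\leq h}R_kE_{N-k}\).

\textit{Common zeros.---}
The forms \(L\) and \(Q\) have no common zero other than the origin. Indeed, for \(j\geq3\) each term of \(E_j\) is a product of at least two factors \(L\) or \(Q\). At a common zero, \(E_j\) and its gradient both vanish. Since \(N-h\geq3\), the gradient of \(x^N+y^N\) would vanish there too, and this happens only at the origin. This step extends the repeated-factor argument of Ref.~\cite{Mahmoudi2026}. It also shows that neither \(L\) nor \(Q\) is identically zero.

It follows that \(E_n\) and \(E_{n+1}\) are nonzero and coprime for every \(n\geq0\). At a nonzero point with \(Q=0\), we have \(E_j=L^j/j!\neq0\). At a point with \(Q\neq0\), two consecutive zeros would propagate through Eq.~\eqref{eq:E} to \(E_0=0\).

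\textit{Polynomials with no \(K\)-photon component.---}
Define an operator on polynomials by
\[
\Theta T=e^{-g}(x\partial_x+y\partial_y)(Te^g)=x\partial_xT+y\partial_yT+(L+2Q)T .
\]
The operator \(x\partial_x+y\partial_y\) counts photons, so \([((\Theta-K)T)e^g]_K=0\) for every \(T\). We need the following converse:
\begin{equation}
\deg S\leq K/2\ \text{ and }\ [Se^g]_K=0
\quad\Longrightarrow\quad
S=(\Theta-K)T\ \text{ for some polynomial }T .
\label{eq:kernel}
\end{equation}
The case \(S=0\) is trivial. Otherwise we use induction on \(s=\deg S\), and put \(n=K-s\geq s\). By Eq.~\eqref{eq:E}, every \(E_j\) with \(j\geq n+1\) is a polynomial combination of \(E_{n+1}\) and \(QE_n\). Hence
\[
0=[Se^g]_K=(S_s+QA)E_n+BE_{n+1},
\]
where \(S_s=[S]_s\), and \(A,B\) are forms of degrees \(s-2\) and \(s-1\) (zero if the degree is negative). By coprimality, \(E_{n+1}\) divides \(S_s+QA\). Because \(n+1>s\), this forces \(S_s=-QA\). The polynomial \(S+\frac12(\Theta-K)A\) then has degree below \(s\) and again satisfies the hypotheses. This proves Eq.~\eqref{eq:kernel}.

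\textit{Removing one photon from each output.---}
The annihilation operators act on the polynomial prefactor as \(D_x=\partial_x+(\partial_xg)\) and \(D_y=\partial_y+(\partial_yg)\). Each raises its degree by at most one. Put \(K=N-1\) and \(S=D_xR/N\). Equation~\eqref{eq:assumption} gives
\begin{equation}
[Se^g]_K=x^K .
\label{eq:power}
\end{equation}
Differentiating with respect to \(y\) gives \([(D_yS)e^g]_{K-1}=0\). Moreover,
\(\deg D_yS\leq h+2\leq(K-1)/2\), which is where \(N\geq2h+6\) is needed. By Eq.~\eqref{eq:kernel}, there is a polynomial \(T\) with
\begin{equation}
D_yS=(\Theta-K+1)T .
\label{eq:relation}
\end{equation}
Since \(D_y(\Theta-K)=(\Theta-K+1)D_y\), both Eq.~\eqref{eq:power} and Eq.~\eqref{eq:relation} are preserved by
\begin{equation}
(S,T)\longmapsto\bigl(S-(\Theta-K)V,\;T-D_yV\bigr)
\label{eq:move}
\end{equation}
for any polynomial \(V\). We use this freedom, in the manner of Hermite reduction, to reach \(S=0\). No degree bound is needed from here on.

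\textit{Case 1: \(Q\) contains \(x^2\) or \(y^2\).---}
The target is symmetric in \(x\) and \(y\), so we may assume from the outset that \(Q\) contains \(y^2\). Replace the coordinate \(y\) by \(y+cx\), with \(c\) chosen to remove the \(xy\) term of \(Q\). This change preserves \(x\), the derivative \(\partial_y\) at fixed \(x\), the total degree, and \(\Theta\). In the new coordinates,
\[
g=qy^2+ly+f(x),\qquad q\neq0,\qquad f(x)=f_1x+f_2x^2 .
\]
Here \(f\neq0\), since otherwise \(L\) and \(Q\) would both vanish on the line \(y=0\).

The operator \(D_y=\partial_y+2qy+l\) raises the degree in \(y\) by exactly one, with constant leading coefficient. Repeated use of Eq.~\eqref{eq:move} therefore makes \(T\) a polynomial in \(x\) alone. For such \(T\),
\[
\Theta T=xT'+xf'T+y(2qy+l)T,\qquad D_y(yT)=T+y(2qy+l)T .
\]
Equation~\eqref{eq:relation} becomes
\[
D_y(S-yT)=xT'+(xf'-K)T .
\]
The right side does not depend on \(y\), while the left side does unless \(S=yT\). Thus \(S=yT\) and \(xT'+(xf'-K)T=0\). If \(T\neq0\), the term \(xf'T\) has higher degree than the others and cannot cancel. Hence \(T=0\) and \(S=0\), contradicting Eq.~\eqref{eq:power}.

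\textit{Case 2: \(Q=qxy\) with \(q\neq0\).---}
Write \(L=l_1x+l_2y\). Both \(l_1\) and \(l_2\) are nonzero, because \(L\) and \(Q\) have no common nonzero root. Now \(D_y=\partial_y+qx+l_2\) raises the degree in \(x\) by exactly one, so Eq.~\eqref{eq:move} makes \(T\) a polynomial in \(y\) alone. Equation~\eqref{eq:relation} reads
\[
D_yS=yT'+(l_1x+l_2y+2qxy-K+1)T .
\]
The right side has degree at most one in \(x\), so \(S\) also depends only on \(y\). Comparing powers of \(x\) gives
\[
qS=(l_1+2qy)T,\qquad S'+l_2S=yT'+(l_2y-K+1)T .
\]
Suppose that \(T\) has leading term \(ty^n\) with \(t\neq0\). The first equation shows that \(S\) has leading term \(2ty^{n+1}\). The coefficient of \(y^{n+1}\) in the second then gives \(2l_2t=l_2t\), which is impossible. Hence \(T=0\) and \(S=0\), again contradicting Eq.~\eqref{eq:power}.

The two cases exhaust all \(Q\neq0\). Therefore \(N\leq2h+5\), that is,
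\begin{equation}
h\geq\lfloor N/2\rfloor-2 .
\end{equation}

\textit{Mixed states.---}
A mixed Gaussian state is a mixture of displaced copies of one pure Gaussian state, as follows from its Williamson form~\cite{Weedbrook2012}. Its accepted output is the same mixture of their unnormalized accepted outputs. If this mixture is a nonzero multiple of the NOON projector, then almost every component is zero or a NOON state, and some component is nonzero. The bound for pure states applies to that component. Together with Sec.~\ref{sec:family}, this proves Eq.~\eqref{eq:main}.

\textit{Three or more outputs.---}
With \(k\geq3\) output variables, any linear form \(L\) and quadratic form \(Q\) have a common nonzero root. The gradient of \(\sum_{i=1}^kx_i^N\) still vanishes only at the origin. The common-zero argument above then excludes \(N-h\geq3\), so a \(k\)-mode NOON state requires \(h\geq N-2\).

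\textit{Generic two-mode targets.---}
Let \(h\leq N\) and \(n=N-h\). By Eq.~\eqref{eq:E}, every attainable target has the form \(AE_n+BE_{n+1}\), where \(A,B\) are forms of degrees \(h\) and \(h-1\). The data \((L,Q,A,B)\) contain \(2h+6\) complex parameters. The target is unchanged by the scaling
\[
(L,Q,A,B)\longmapsto(\lambda L,\lambda^2Q,\lambda^{-n}A,\lambda^{-n-1}B).
\]
The attainable targets thus lie in an algebraic set of dimension at most \(2h+5\), within the \((N+1)\)-dimensional space of forms. Outside a set of measure zero, a target requires \(2h+5\geq N+1\), or \(h\geq\lceil N/2\rceil-2\).

\end{document}
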